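\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}_\gamma}
\newcommand{\Eg}{\mathcal{E}_\gamma}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The exact uniqueness classes and integrability condition\\
for scalar and multidimensional Lipschitz BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Buckdahn, Hu and Tang \cite{BHT18} showed that a scalar
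Lipschitz backward stochastic differential equation (BSDE) has at most one
solution for which $|Y|\exp(a\sqrt{2\log(1+|Y|)})$ is of class $(D)$ for some
$a>0$. We find the exact threshold. For nondecreasing $h\ge0$, requiring
$|Y|e^{h(|Y|)}$ to be of class $(D)$ guarantees uniqueness if and only if
$\int_e^\infty h(x)^2x^{-1}(\log x)^{-2}dx=\infty$. We also prove existence as
soon as the data are integrable under each of the associated Girsanov measures,
a condition which is necessary in general. The results hold for systems, and
cover $L\exp(\mu\sqrt{2\log(1+L)})$-integrable data down to the critical value
of $\mu$.

\section{Introduction}

Fix $T>0$ and integers $k,d\ge1$. We work on a complete probability space
$(\Omega,\F,\PP)$ carrying a $d$-dimensional Brownian motion $W$, with augmented
natural filtration $(\F_t)$. Random variables are $\F_T$-measurable, stopping
times take values in $[0,T]$, and $\inf\emptyset=\infty$. For a matrix $z$ we put
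$|z|^2={\rm tr}(zz^\top)$. A process $Y$ is of class $(D)$ if its values at
stopping times form a uniformly integrable family. We write $\mathcal S^2$ for
the continuous adapted processes with $\E\sup_t|Y_t|^2<\infty$, and
$\mathcal M^2$ for the predictable processes with $\E\int_0^T|Z_t|^2dt<\infty$.

The equation under study, called BSDE $(\xi,f)$, is
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].
\end{equation}
The terminal value $\xi$ is $\R^k$-valued. The generator
$f:\Omega\times[0,T]\times\R^k\times\R^{k\times d}\to\R^k$ is measurable for the
product of the predictable and Borel $\sigma$-fields. We set
$$f_0:=f(\cdot,0,0),\qquad \eta:=|\xi|+\int_0^T|f_0(t)|\,dt .$$

\begin{definition}
A solution of \eqref{bsde} is a predictable $\R^k\times\R^{k\times d}$-valued
pair $(Y,Z)$ such that, almost surely, $Y$ is continuous,
$\int_0^T(|Z_t|^2+|f(t,Y_t,Z_t)|)\,dt<\infty$, and \eqref{bsde} holds.
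\end{definition}

We use the following assumptions, understood for almost every $(\omega,t)$ and
all $y,y',z,z'$. All three hold when $f$ is uniformly Lipschitz in $(y,z)$.
\begin{itemize}
\item[(H1)] $\langle y-y',f(t,y,z)-f(t,y',z)\rangle\le|y-y'|\,\rho(|y-y'|)$, where
$\rho$ is concave, nondecreasing and positive on $(0,\infty)$, with $\rho(0)=0$
and $\int_{0+}dx/\rho(x)=\infty$.
\item[(H2)] $|f(t,y,z)-f(t,y,z')|\le K|z-z'|$.
\item[(H3)] $f$ is continuous in $y$, and
$\E\int_0^T\sup_{|y|\le r}|f(t,y,0)-f_0(t)|\,dt<\infty$ for all $r>0$.
\end{itemize}
Under (H2) we fix a constant $\gamma\ge0$ such that
\begin{equation}\label{radial}
\langle v,f(t,y,z+vp)-f(t,y,z)\rangle\le\gamma|p|
\quad\mbox{for all unit vectors $v\in\R^k$ and all $p\in\R^{1\times d}$}.
\end{equation}
The choice $\gamma=K$ is always possible. For $k=1$, \eqref{radial} says that
$\gamma$ is a Lipschitz constant in $z$. For systems, $\gamma$ can be smaller
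than the Lipschitz constant, and even zero.

Square integrable data go back to Pardoux and Peng \cite{PP90}. Under
(H1)--(H3), if $\E\eta^2<\infty$, there is a unique solution in
$\mathcal S^2\times\mathcal M^2$ \cite[Corollary 2]{Fan15}; this is the only
existence theorem for BSDEs that we use. Merely integrable data are treated in
\cite{BDHPS03} for generators of strictly sublinear growth in $z$.

For linear growth and $k=1$, the results between $L^1$ and $L^p$ are expressed
through
$$\psi(x,\mu):=x\exp\left(\mu\sqrt{2\log(1+x)}\,\right),\qquad x,\mu\ge0 .$$
Hu and Tang \cite{HT18} proved existence when $\E\psi(\eta,\mu)<\infty$ for some
$\mu>\gamma\sqrt T$, and gave a counterexample for $\mu<\gamma\sqrt T$.
Buckdahn, Hu and Tang \cite{BHT18} proved uniqueness, for Lipschitz $f$, among
the solutions with $\psi(|Y|,a)$ of class $(D)$ for some $a>0$. Fan and Hu
\cite{FH19} reached $\mu=\gamma\sqrt T$, with $\psi(|Y_t|,\gamma\sqrt t)$ of class
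$(D)$. Uniqueness in classes of the same type was extended to (H1) by O, Kim and
Pak \cite{OKP}, and to generators uniformly continuous in $z$ by Fan, Hu and Tang
\cite{FHT23,FHTsurvey}. Ren, Touzi and Yang \cite{RTY} obtained existence and
uniqueness when the data and the solution are uniformly integrable under the
supremum of all Girsanov expectations with drift bounded by the Lipschitz
constant. They state their theorem for $k=1$, and remark that the arguments
extend to systems.

We improve on these results in three respects.

First, we determine how far the uniqueness class can be enlarged. For a
measurable function $h$ with values in $[0,\infty]$, put
$$I(h):=\int_e^\infty\frac{h(x)^2}{x\log^2x}\,dx .$$
Our main result, Theorem \ref{main}, says that for finite nondecreasing $h$ the
condition ``$|Y|e^{h(|Y|)}$ is of class $(D)$'' guarantees uniqueness if and only
if $I(h)=\infty$. For instance, the function given for large $x$ by
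$$x\exp\left(\frac{\sqrt{\log x}}{(\log\log x)^{\alpha}}\right),\qquad\alpha>0,$$
grows more slowly than every $\psi(\cdot,a)$ with $a>0$, and it defines a
uniqueness class exactly when $\alpha\le1/2$. The criterion plays the role of
T\"acklind's condition \cite{Tac36} for the heat equation.

Second, we show that the uniform integrability of the data assumed in \cite{RTY}
follows from their integrability under each Girsanov measure separately
(Proposition \ref{auto}). This gives a condition which is sufficient for
well-posedness under (H1)--(H3), and necessary for the generator $\gamma|z|$ with
nonnegative terminal value (Theorem \ref{exist}).

Third, everything is proved in any dimension $k$, with the constant $\gamma$ of
\eqref{radial} in place of the Lipschitz constant. In particular, the existence
and uniqueness theorems of \cite{BHT18,FH19} for Lipschitz generators extend to
systems (Theorem \ref{orlicz}). We do not address existence for generators which
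are only continuous in $z$.

The uniqueness proofs of \cite{BHT18,FH19} cut $[0,T]$ into short intervals. We
instead condition the difference of two solutions to cross successive levels.
All the crossings must fit into the same time $T$, and Hardy's inequality turns
this constraint into the integral $I(h)$. Systems are handled by an inequality
for $|Y|$ whose constants do not depend on $k$. Letting $k\to\infty$ in that
inequality also yields the uniform integrability statement.

\section{Uniqueness}

Up to and including Proposition \ref{apriori}, $\gamma$ and $K$ are arbitrary
nonnegative constants. Let $\A$ be the set of predictable $\R^d$-valued processes
$q$ with $|q|\le\gamma$. For $q\in\A$ put
$$D^q_t:=\exp\left(\int_0^t\langle q_s,dW_s\rangle-\frac12\int_0^t|q_s|^2ds\right),
\qquad\PP_q:=D^q_T\cdot\PP,\qquad W^q_t:=W_t-\int_0^tq_s\,ds .$$
Then $W^q$ is a Brownian motion under $\PP_q$. We write $\E_q$ for the
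expectation under $\PP_q$, and $\Eg[\zeta]:=\sup_{q\in\A}\E_q\zeta$ for
$\zeta\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Eg[\zeta]\le e^{\gamma^2T/2}(\E\zeta^2)^{1/2}.
\end{equation}
Let $L^1_\gamma$ be the set of random variables which are integrable under each
$\PP_q$, $q\in\A$. A process is of class $(D_\gamma)$ if it is of class $(D)$
under each $\PP_q$, $q\in\A$. Neither definition asks for uniformity in $q$.

\begin{definition}
For a continuous adapted process $Y$ and $s\in(0,T)$, set
$$h_{Y,s}(x):=\log^-\Big(x\,\PP\big(\sup_{s\le t\le T}|Y_t|\ge x\big)\Big),$$
where $\log^-u:=\max(-\log u,0)$ and $\log^-0:=\infty$. We say that $Y$ has
\emph{thin tails} if $I(h_{Y,s})=\infty$ for every $s\in(0,T)$.
\end{definition}

We recall Hardy's inequalities \cite[Theorems 326 and 328]{HLP}: for $c_i\ge0$
and measurable $\phi\ge0$,
\begin{equation}\label{hardy}
\sum_{j\ge1}\Big(\frac1j\sum_{i=1}^jc_i\Big)^2\le4\sum_{i\ge1}c_i^2,\qquad
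\int_0^\infty\Big(\int_u^\infty\frac{\phi(r)}r\,dr\Big)^2du\le4\int_0^\infty\phi(r)^2dr .
\end{equation}

The first lemma is the key step. The densities $L_j$ in its proof are a discrete
version of F\"ollmer's exit measure \cite{Fol72}.

\begin{lemma}\label{tail}
Let $q\in\A$, and let $X$ be a nonnegative continuous local submartingale under
$\PP_q$ with $X_T=0$. If $X$ has thin tails (under $\PP$), then $X\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $X\not\equiv0$. By continuity there are $s\in(0,T)$ and
$x_0\in(0,1]$ with $\PP(\sup_{[s,T]}X\ge x_0)>0$. We show that
$I(h_{X,s})<\infty$. For $j\ge0$, with $\tau_{-1}:=s$, define
$$x_j:=x_0e^j,\qquad\tau_j:=\inf\{t\ge\tau_{j-1}:X_t=x_j\}\wedge T,\qquad
A_j:=\{\tau_j<T\}.$$
The events $A_j$ decrease. Since $X$ is continuous and $X_T=0$, we have
$\PP_q(A_0)>0$ and $X_{\tau_j}=x_j\one_{A_j}$. For $j\ge1$, $X$ is bounded by
$x_j$ on $[\tau_{j-1},\tau_j]$, so optional stopping gives
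$$\PP_q(A_j\,|\,\F_{\tau_{j-1}})\ge e^{-1}\quad\mbox{on }A_{j-1}.$$
Set
$$L_0:=\frac{\one_{A_0}}{\PP_q(A_0)},\qquad
L_j:=L_{j-1}\frac{\one_{A_j}}{\PP_q(A_j\,|\,\F_{\tau_{j-1}})},$$
with $L_j:=0$ outside $A_{j-1}$. Then $(L_j)$ is a $\PP_q$-martingale of mean one
for the filtration $(\F_{\tau_j})$, and
\begin{equation}\label{L}
L_j\le eL_{j-1},\qquad L_j\le\frac{e^j}{\PP_q(A_0)}\one_{A_j}.
\end{equation}

Let $N_t:=\int_0^t\langle q_r,dW^q_r\rangle$, so that
$\log D^q=N+\frac12\langle N\rangle$. Write $\Delta_j$ for the increment over
$[\tau_{j-1},\tau_j]$, and put
$c_j:=(2\E_q[L_j\Delta_j\langle N\rangle])^{1/2}$ for $j\ge1$. By the martingale
property of $(L_j)$, for every $n$,
\begin{equation}\label{budget}
\sum_{j=1}^nc_j^2=2\E_q\big[L_n(\langle N\rangle_{\tau_n}-\langle N\rangle_{\tau_0})\big]
\le2\gamma^2T .
\end{equation}
For $\theta>0$, Jensen's inequality under $L_j\cdot\PP_q$ and \eqref{L} give
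$$\exp\Big(\theta\E_q[L_j\Delta_jN]-\frac{\theta^2c_j^2}4\Big)
\le e\,\E_q\Big[L_{j-1}\exp\Big(\theta\Delta_jN-\frac{\theta^2}2\Delta_j\langle N\rangle\Big)\Big]=e .$$
Hence $\E_q[L_j\Delta_jN]\le\inf_{\theta>0}(1/\theta+\theta c_j^2/4)=c_j$. With
$G_j:=c_1+\dots+c_j$ and $C_0:=\gamma^2T/2+\E_q[L_0N_{\tau_0}]$, it follows that
$$\E_q[L_j\log D^q_{\tau_j}]\le C_0+\sum_{i=1}^j\E_q[L_i\Delta_iN]\le C_0+G_j .$$
Using \eqref{L} and Jensen's inequality once more, we return to $\PP$:
$$\frac{e^j\,\PP(A_j)}{\PP_q(A_0)}\ge\E L_j=\E_q\big[L_j/D^q_{\tau_j}\big]\ge e^{-C_0-G_j}.$$
For $x\in(x_{j-1},x_j]$ we have $x\,\PP(\sup_{[s,T]}X\ge x)\ge x_{j-1}\PP(A_j)$.
Therefore $h_{X,s}\le C_1+G_j$ on this interval, with $C_1\ge0$ independent of
$j$. The measure $\one_{\{x\ge e\}}\,dx/(x\log^2x)$ gives the interval a mass at
most $C_2/j^2$. By \eqref{hardy} and \eqref{budget},
$$I(h_{X,s})\le C_2\sum_{j\ge1}\frac{(C_1+G_j)^2}{j^2}<\infty,$$
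which contradicts the assumption of thin tails.
\end{proof}

Next, consider a continuous $\R^k$-valued process with
\begin{equation}\label{ito}
dY_t=-F_t\,dt+Z_t\,dW_t,\qquad\int_0^T(|F_t|+|Z_t|^2)\,dt<\infty\ \mbox{ a.s.},
\end{equation}
where $F$ and $Z$ are predictable. Put $v:=\one_{\{Y\ne0\}}Y/|Y|$ and
$U:=v^\top Z$. We shall assume that
\begin{equation}\label{struct}
\langle v,F\rangle\le b+\gamma|U|+K|Z-vU|\qquad d\PP\times dt\mbox{-a.e.},
\end{equation}
for some predictable $b\ge0$ with $\int_0^Tb_t\,dt<\infty$ a.s. The following
lemma uses the regularization of the norm from \cite{BDHPS03}. We keep the second
order term, which absorbs the part of $Z$ orthogonal to $Y$.

\begin{lemma}\label{norm}
Under \eqref{ito} and \eqref{struct}, there is $q\in\A$ such that the process
$$|Y_t|+\int_0^t\Big(b_s+\frac{K^2}2|Y_s|\Big)ds-\int_0^tU_s\,dW^q_s$$
is nondecreasing.
\end{lemma}

\begin{proof}
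Let $R:=(|Y|^2+\varepsilon^2)^{1/2}$ and $V:=|Z-vU|$, so that
$|Z|^2=|U|^2+V^2$. By It\^o's formula, $R$ has the martingale part
$\int(|Y|/R)\,U\,dW$ and the drift
$$-\frac{|Y|}R\langle v,F\rangle+\frac{|Z|^2}{2R}-\frac{|Y|^2|U|^2}{2R^3}
\ \ge\ -b-\gamma|U|-KV+\frac{V^2}{2R}\ \ge\ -b-\gamma|U|-\frac{K^2}2R .$$
As $\varepsilon\to0$, $R\to|Y|$ uniformly. Also $(|Y|/R)U\to U$ pointwise, with
domination by $|Z|$, so the stochastic integrals converge uniformly in
probability. Thus $|Y|+\int(b+\gamma|U|+K^2|Y|/2)\,ds-\int U\,dW$ is
nondecreasing. Take $q:=\gamma\one_{\{U\ne0\}}U^\top/|U|$.
\end{proof}

For a general sublinear expectation, a finite mean does not imply uniform
integrability. For $\Eg$ it does. Inequality \eqref{concave} below says that the
norm $\Eg[|\cdot|]$ is $2$-concave. The last step of the proof is the usual
argument that such a lattice norm is order continuous (see \cite{LT79}).

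\begin{proposition}\label{auto}
Let $\zeta\in L^1_\gamma$ be nonnegative. Then:

(i) $\Eg[\zeta]<\infty$.

(ii) $\Eg[\zeta\one_{\{\zeta>n\}}]\to0$ as $n\to\infty$.

(iii) If $0\le\zeta_n\le\zeta$ and $\zeta_n\to0$ a.s., then $\Eg[\zeta_n]\to0$.
\end{proposition}

\begin{proof}
(i) Otherwise, choose $q^i\in\A$ with $\E_{q^i}\zeta\ge2^i$ for $i\ge1$. The
series $D:=\sum_i2^{-i}D^{q^i}$ converges in $\mathcal S^2$, and
$dD=D\langle q,dW\rangle$ with $q:=D^{-1}\sum_i2^{-i}D^{q^i}q^i\in\A$. So $D=D^q$
and $\E_q\zeta=\infty$, a contradiction.

(ii) We claim that for bounded $\chi_1,\dots,\chi_m$ and $q^1,\dots,q^m\in\A$,
\begin{equation}\label{concave}
\Big(\sum_{i=1}^m(\E_{q^i}\chi_i)^2\Big)^{1/2}
\le e^{\gamma^2T/2}\,\Eg\Big[\Big(\sum_{i=1}^m\chi_i^2\Big)^{1/2}\Big].
\end{equation}
Indeed, by martingale representation, $Y^i_t:=\E_{q^i}[\chi_i|\F_t]$ satisfies
$dY^i=-Z^iq^i\,dt+Z^i\,dW$ for some row vector $Z^i$. The bounded $\R^m$-valued
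process $Y=(Y^i)$ is of the form \eqref{ito}, with
$|F|\le\gamma|Z|\le\gamma|U|+\gamma|Z-vU|$. By Lemma \ref{norm} with $b=0$ and
$K=\gamma$, the bounded process $e^{\gamma^2t/2}|Y_t|$ is a $\PP_q$-submartingale
for some $q\in\A$. This gives \eqref{concave}.

Now suppose that $\Eg[\zeta\one_{\{\zeta>n\}}]>\delta>0$ for all $n$. By monotone
convergence we can choose inductively $n_0<n_1<\cdots$ and $q^i\in\A$ such that
$\chi_i:=\zeta\one_{\{n_{i-1}<\zeta\le n_i\}}$ satisfies $\E_{q^i}\chi_i>\delta$.
The $\chi_i$ have disjoint supports, so \eqref{concave} gives
$\delta\sqrt m\le e^{\gamma^2T/2}\Eg[\zeta]$ for all $m$. This contradicts (i).

(iii) We have $\Eg[\zeta_n]\le\Eg[\zeta_n\wedge m]+\Eg[\zeta\one_{\{\zeta>m\}}]$.
Let $n\to\infty$ using \eqref{CS}, and then $m\to\infty$ using (ii).
\end{proof}

For $\rho$ as in (H1), let $\bar\rho(x):=\rho(x)+K^2x/2$. By concavity,
$\bar\rho(x)\le\lambda(1+x)$ for some $\lambda>0$, and $\rho(x)\ge\rho(1)x$ on
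$[0,1]$. Hence $\int dx/\bar\rho(x)$ diverges both at $0$ and at $\infty$. Define
$\Lambda$ by
$$\Lambda(0):=0,\qquad\int_\varepsilon^{\Lambda(\varepsilon)}\frac{dx}{\bar\rho(x)}=T
\quad(\varepsilon>0).$$
This function is nondecreasing, tends to $0$ at $0$, and does not depend on
$\gamma$. If $\rho(x)=\beta x$, then
$\Lambda(\varepsilon)=e^{(\beta+K^2/2)T}\varepsilon$. Bihari's inequality states
that a bounded measurable $u\ge0$ with
$u(r)\le\varepsilon+\int_r^T\bar\rho(u(s))\,ds$ on $[0,T]$ satisfies
$u\le\Lambda(\varepsilon)$.

\begin{proposition}\label{apriori}
Assume \eqref{ito} and \eqref{struct} with $b=g+\rho(|Y|)$, where $g\ge0$ is
predictable and $\zeta:=|Y_T|+\int_0^Tg_t\,dt\in L^1_\gamma$. Suppose that $Y$
has thin tails or is of class $(D_\gamma)$. Then:

(i) For some $q\in\A$, $|Y_t|\le e^{\lambda T}\E_q[1+\zeta\,|\,\F_t]$ for all $t$.

(ii) $Y$ is of class $(D_\gamma)$.

(iii) $\Eg[|Y_\tau|]\le\Lambda(\Eg[\zeta])$ for every stopping time $\tau$.
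\end{proposition}

\begin{proof}
(i) Take $q$ from Lemma \ref{norm}. Since $\bar\rho(x)\le\lambda(1+x)$,
$$S_t:=e^{\lambda(t-T)}(1+|Y_t|)+\int_0^tg_s\,ds$$
is a local submartingale under $\PP_q$, with $S_T=1+\zeta$. The martingale
$M_t:=\E_q[1+\zeta|\F_t]$ is continuous, the filtration being Brownian, and
$M_t\ge1+\int_0^tg_s\,ds$. So $X:=(S-M)^+$ is a continuous local submartingale
under $\PP_q$, with $X_T=0$ and $0\le X\le|Y|$. If $Y$ has thin tails, so does
$X$, and $X\equiv0$ by Lemma \ref{tail}. If $Y$ is of class $(D_\gamma)$, then $X$
is a true submartingale, and again $X\equiv0$. Thus $S\le M$, which gives (i).

(ii) Given $q'\in\A$ and a stopping time $\tau$, set
$q'':=q'\one_{[0,\tau]}+q\one_{(\tau,T]}\in\A$. Then $\PP_{q''}=\PP_{q'}$ on
$\F_\tau$, and $\E_{q''}[\,\cdot\,|\F_\tau]=\E_q[\,\cdot\,|\F_\tau]$. By Jensen's
inequality,
$$\E_{q'}(M_\tau-1-n)^+\le\E_{q''}(\zeta-n)^+\le\Eg[\zeta\one_{\{\zeta>n\}}].$$
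The right side does not depend on $\tau$, and tends to $0$ by Proposition
\ref{auto}. So $M$, and hence $Y$, is of class $(D)$ under $\PP_{q'}$.

(iii) With $q'$, $\tau$, $q''$ as above, the function
$u(r):=\E_{q''}|Y_{r\vee\tau}|$ is bounded by (ii). After $\tau$ we have
$dW^q=dW^{q''}$. Apply Lemma \ref{norm} between $r\vee\tau$ and
$\inf\{t\ge r\vee\tau:\int_{r\vee\tau}^t|U_s|^2ds\ge n\}\wedge T$, take
expectations, and let $n\to\infty$ using (ii). With Jensen's inequality this gives
$$u(r)\le\E_{q''}\zeta+\E_{q''}\int_{r\vee\tau}^T\bar\rho(|Y_s|)\,ds
\le\Eg[\zeta]+\int_r^T\bar\rho(u(s))\,ds .$$
By Bihari's inequality, $\E_{q'}|Y_\tau|=u(0)\le\Lambda(\Eg[\zeta])$.
\end{proof}

We return to BSDE \eqref{bsde}. Assume (H1) and (H2), with $\gamma$ as in
\eqref{radial}. For $y\ne y'$, put $v:=(y-y')/|y-y'|$ and $p:=v^\top(z-z')$.
Passing from $(y',z')$ to $(y,z)$ through $(y,z')$ and $(y,z'+vp)$, we get
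\begin{equation}\label{split}
\langle v,f(t,y,z)-f(t,y',z')\rangle\le\rho(|y-y'|)+\gamma|p|+K|z-z'-vp| .
\end{equation}
For uniqueness, (H2) can be replaced with the following assumption.
\begin{itemize}
\item[(H2$'$)] $k=1$, and $f$ is uniformly continuous in $z$, uniformly in
$(\omega,t,y)$.
\end{itemize}

\begin{theorem}\label{thin}
Assume (H1), and either (H2) or (H2$'$). Let $\xi$ be arbitrary. If $(Y^1,Z^1)$
and $(Y^2,Z^2)$ solve BSDE $(\xi,f)$ and $Y^1-Y^2$ has thin tails, then the two
solutions coincide.
\end{theorem}

\begin{proof}
Let $Y:=Y^1-Y^2$ and $Z:=Z^1-Z^2$. Under (H2), \eqref{split} shows that
Proposition \ref{apriori} applies with $g=0$ and $\zeta=0$. Hence $Y\equiv0$.

Under (H2$'$), for each $\varepsilon>0$ there is $\gamma_\varepsilon$ with
$|f(t,y,z)-f(t,y,z')|\le\varepsilon+\gamma_\varepsilon|z-z'|$. As $|U|=|Z|$ on
$\{Y\ne0\}$, the proposition applies with $g=\varepsilon$,
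$\gamma=\gamma_\varepsilon$ and $K=0$. It gives
$\E|Y_t|\le\Lambda(\varepsilon T)$, where $\Lambda$ does not depend on
$\varepsilon$. Again $Y\equiv0$.

In both cases the quadratic variation of $Y$ vanishes, so $Z=0$ a.e.
\end{proof}

For nondecreasing $h:[0,\infty)\to[0,\infty)$, let $\Psi_h(x):=xe^{h(x)}$. Denote
by $\mathcal C_h$ the set of continuous adapted processes $Y$ such that
$$\sup_{\tau\ge s}\E\Psi_h(|Y_\tau|)<\infty\quad\mbox{for every }s\in(0,T),$$
the supremum being over stopping times. It contains every such $Y$ for which
$\Psi_h(|Y|)$ is of class $(D)$. We come to the main theorem.

\begin{theorem}\label{main}
Let $h:[0,\infty)\to[0,\infty)$ be nondecreasing.

(i) Suppose that $I(h)=\infty$. Then the elements of $\mathcal C_h$ and their
differences have thin tails. Consequently, under (H1) and either (H2) or
(H2$'$), BSDE $(\xi,f)$ has at most one solution with $Y\in\mathcal C_h$.

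(ii) Suppose that $I(h)<\infty$, and let $k=1$ and $\gamma>0$. Let
$f(z)=\gamma z_1$ or $f(z)=\gamma|z|$, where $z_1$ is the first coordinate of $z$.
Then BSDE $(0,f)$ has, besides the zero solution, a solution with
$$Y\ge0,\qquad Y_0=1,\qquad\E\Psi_h\Big(\sup_{0\le t\le T}Y_t\Big)<\infty .$$
\end{theorem}

\begin{proof}
(i) Let $Y^1,Y^2\in\mathcal C_h$, $Y:=Y^1-Y^2$ and $s\in(0,T)$. Stopping $Y^i$ at
the first time in $[s,T]$ at which $|Y^i|\ge x/2$, we find a constant $C\ge1$
such that
$$x\,\PP\big(\sup_{[s,T]}|Y|\ge x\big)
\le x\sum_{i=1}^2\PP\big(\sup_{[s,T]}|Y^i|\ge x/2\big)\le Ce^{-h(x/2)},\qquad x>0 .$$
Thus $h(x/2)\le h_{Y,s}(x)+\log C$. A change of variable gives
$I(h(\cdot/2))\ge I(h)/4=\infty$, while $I$ is finite on constants. Hence
$I(h_{Y,s})=\infty$. The case $Y^2=0$ covers a single element of $\mathcal C_h$,
and uniqueness follows from Theorem \ref{thin}.

(ii) Put $H(r):=h(e^r)$, so that $I(h)=\int_1^\infty H(r)^2r^{-2}dr$. By
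monotonicity, $H(r)^2\le rI(h)$ for $r\ge1$. Define
$$w(r):=H(8r)+2\log(4r)\quad(r\ge1),\qquad
p(u):=\int_{u\vee1}^\infty\frac{w(r)}{r^2}\,dr\quad(u\ge0).$$
The function $w$ is positive and nondecreasing, and $w(r)/r$ is square integrable
on $(1,\infty)$. So $p$ is finite, positive, continuous, nonincreasing, and tends
to $0$. By \eqref{hardy}, $p\in L^2(0,\infty)$. Moreover,
$\int_0^up(r)\,dr\ge up(u)\ge w(u)$ for $u\ge1$.

By dominated convergence we can choose $\varepsilon>0$ so small that
$\kappa(u):=\int_0^u(p(r)\wedge\varepsilon)\,dr$ satisfies
$$T_0:=\gamma^{-2}\int_0^\infty\kappa'(u)^2du\le T .$$
Since $p-p\wedge\varepsilon$ is bounded with compact support, there is a constant
$C$ such that
\begin{equation}\label{kappa}
\kappa(u)\ge w(u)-C,\qquad u\ge1 .
\end{equation}
Let $A:[0,T_0)\to[0,\infty)$ be the inverse of
$u\mapsto\gamma^{-2}\int_0^u\kappa'(r)^2dr$, and let
$\sigma_t:=\gamma/\kappa'(A_t)$. Then $A'_t=\sigma_t^2$ and
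$\frac d{dt}\kappa(A_t)=\gamma\sigma_t$. With $W^1$ the first coordinate of $W$,
we have $\int_0^t\sigma_s\,dW^1_s=B_{A_t}$ for a Brownian motion $(B_u)_{u\ge0}$.
Set
$$Y_t:=\exp\Big(B_{A_t}-\frac{A_t}2-\kappa(A_t)\Big),\qquad
Z_t:=(\sigma_tY_t,0,\dots,0),\qquad t<T_0,$$
and $(Y,Z):=(0,0)$ on $[T_0,T]$. Since $B_u/u\to0$, the process $Y$ is continuous
at $T_0$, and
$$\int_0^T|Z_t|^2dt=\int_0^\infty e^{2B_u-u-2\kappa(u)}du<\infty\quad\mbox{a.s.}$$
On $[0,T_0)$, It\^o's formula gives $dY=-\gamma\sigma Y\,dt+Z\,dW$, and
$\gamma\sigma Y=f(Z)$ for both generators. So $(Y,Z)$ solves BSDE $(0,f)$, with
$Y\ge0$ and $Y_0=1$.

It remains to estimate $Y^*:=\sup_tY_t$. Let $j\ge4$. If $Y^*\ge e^j$, then either
$\sup_{u\le j/4}B_u\ge j$ or $\sup_{u\ge0}e^{B_u-u/2}\ge e^{j+\kappa(j/4)}$. The
maximal inequalities for $B$ and for $e^{B_u-u/2}$, together with \eqref{kappa},
give
$$\PP(Y^*\ge e^j)\le e^{-2j}+e^{-j-\kappa(j/4)}\le e^{-2j}+e^Cj^{-2}e^{-j-H(j+1)} .$$
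Consequently,
\begin{eqnarray*}
\E\Psi_h(Y^*)&\le&\Psi_h(e^4)+\sum_{j\ge4}e^{j+1+H(j+1)}\,\PP(Y^*\ge e^j)\\
&\le&\Psi_h(e^4)+\sum_{j\ge4}\Big(e^{1-j+\sqrt{(j+1)I(h)}}+e^{1+C}j^{-2}\Big)<\infty .
\end{eqnarray*}
\end{proof}

\begin{remark}\rm
The choice $h(x)=a\sqrt{2\log(1+x)}$ in (i) gives the uniqueness statement of
\cite{BHT18}. By (ii), no condition of the form $\E[Y^*\log^m(1+Y^*)]<\infty$,
with $Y^*=\sup_t|Y_t|$, ensures uniqueness, even for a linear equation with
constant coefficients. Strict local martingales are a known source of multiple
solutions, see Xing \cite{Xing12}. The point of (ii) is the integrability which
such a solution can have under $\PP$.
\end{remark}

\section{Existence}

In this section $\gamma$ is the constant in \eqref{radial}. The truncation in the
next proof follows \cite{BDHPS03,RTY}. The argument for necessity is that of
\cite{HT18}.

\begin{theorem}\label{exist}
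(i) Assume (H1)--(H3) and $\eta\in L^1_\gamma$. Then BSDE $(\xi,f)$ has exactly
one solution with $Y$ of class $(D_\gamma)$, and
$$\sup_\tau\Eg[|Y_\tau|]\le\Lambda(\Eg[\eta])<\infty .$$
Every solution with thin tails is equal to this one. In particular, so is every
solution which belongs to some $\mathcal C_h$ with $I(h)=\infty$.

(ii) Conversely, let $k=1$ and $\xi\ge0$. If BSDE $(\xi,\gamma|z|)$ has a
solution whose negative part $Y^-$ is of class $(D)$, then $\xi\in L^1_\gamma$.
\end{theorem}

\begin{proof}
(i) By \eqref{split} with $(y',z')=(0,0)$, every solution satisfies
\eqref{struct} with $b=|f_0|+\rho(|Y|)$. By Proposition \ref{apriori}, a solution
with thin tails is of class $(D_\gamma)$, and a solution of class $(D_\gamma)$
obeys the stated bound. The same proposition, applied with $\zeta=0$ to the
difference of two solutions of class $(D_\gamma)$, shows that they coincide. Only
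existence is left.

Set
$$\xi^n:=\xi\one_{\{|\xi|\le n\}},\qquad f^n:=f-f_0\one_{\{|f_0|>n\}},\qquad
\eta_n:=|\xi|\one_{\{|\xi|>n\}}+\int_0^T|f_0|\one_{\{|f_0|>n\}}dt .$$
By Proposition \ref{auto} (iii), $\varepsilon_n:=\Lambda(\Eg[\eta_n])\to0$. Let
$(Y^n,Z^n)\in\mathcal S^2\times\mathcal M^2$ be the solution of BSDE
$(\xi^n,f^n)$ given by \cite[Corollary 2]{Fan15}. By \eqref{CS}, $Y^n$ is of class
$(D_\gamma)$. For $m\ge n$, put $\delta Y:=Y^m-Y^n$ and $\delta Z:=Z^m-Z^n$. By
\eqref{split} and Proposition \ref{apriori} with $g=|f_0|\one_{\{|f_0|>n\}}$,
\begin{equation}\label{cauchy}
\sup_\tau\Eg[|\delta Y_\tau|]\le\varepsilon_n .
\end{equation}
Fix $\varepsilon>0$, and let $\tau:=\inf\{t:|\delta Y_t|\ge\varepsilon\}\wedge T$.
Then \eqref{cauchy} gives
$$\PP(\tau<T)\le\PP\big(\sup_t|\delta Y_t|\ge\varepsilon\big)\le\varepsilon_n/\varepsilon .$$
Once $\varepsilon_n<\varepsilon$, the constant $|\delta Y_0|$ is less than
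$\varepsilon$, so $|\delta Y|\le\varepsilon$ on $[0,\tau]$. It\^o's formula for
$|\delta Y|^2$, with (H1), (H2) and
$2K\varepsilon|\delta Z|\le2K^2\varepsilon^2+|\delta Z|^2/2$, then yields
$$\frac12\,\E\int_0^\tau|\delta Z_t|^2dt
\le(1+2K^2T)\varepsilon^2+2\varepsilon\big(T\rho(\varepsilon)+\E\eta\big).$$
Letting $n\to\infty$ and then $\varepsilon\to0$, we see that $(Y^n,Z^n)$ is Cauchy
in probability in $C([0,T];\R^k)\times L^2(0,T;\R^{k\times d})$. Let $(Y,Z)$ be a
predictable version of its limit, and pass to a subsequence which converges
almost surely. We have
$$|f^n(t,Y^n_t,Z^n_t)-f(t,Y_t,Z_t)|\le|f_0|\one_{\{|f_0|>n\}}+K|Z^n_t-Z_t|
+|f(t,Y^n_t,Z_t)-f(t,Y_t,Z_t)| .$$
The last term tends to $0$ by continuity. With $r:=\sup_{n,t}|Y^n_t|<\infty$, it
is at most $2K|Z_t|+2\sup_{|y|\le r}|f(t,y,0)-f_0(t)|$, which is a.s.\ integrable
in $t$ by (H3). So the left side tends to $0$ in $L^1(0,T)$ a.s. The stochastic
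integrals converge uniformly in probability, and therefore $(Y,Z)$ solves BSDE
$(\xi,f)$. Finally, Fatou's lemma in \eqref{cauchy} gives
$\sup_\tau\Eg[|Y_\tau-Y^n_\tau|]\le\varepsilon_n$. Hence $Y$ is of class
$(D_\gamma)$.

(ii) For $q\in\A$ we have $dY=-(\gamma|Z|-Zq)\,dt+Z\,dW^q$, so $Y$ is a local
supermartingale under $\PP_q$. Taking $q=0$, we see that $Y^-$ is a submartingale
with $Y^-_T=0$. Thus $Y\ge0$, and Fatou's lemma gives $\E_q\xi\le Y_0$ for every
$q\in\A$.
\end{proof}

To pass to $\psi$-integrable data, we need a version of the dual estimate of
\cite{HT18} which remains valid at the critical exponent. Fan and Hu \cite{FH19}
reached that exponent by a test function instead. Write
$\ell(x):=\sqrt{2\log(1+x)}$.

\begin{lemma}\label{dual}
Let $q\in\A$, $t\in[0,T]$ and $\nu:=\gamma\sqrt{T-t}$.

(i) For every $\zeta\ge0$,
$$\E_q[\zeta|\F_t]\le1+e^{(1+\nu)^2/2}\,\E[\psi(\zeta,\nu)|\F_t].$$

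(ii) If $\mu\ge\nu$, $\zeta\ge1$ and $\E\psi(\zeta,\mu)<\infty$, then
$$\psi\Big(\E_q[\zeta|\F_t],\sqrt{\mu^2-\nu^2}\Big)\le e^{(1+\mu)^2/2}\,\E[\psi(16\zeta,\mu)|\F_t].$$
\end{lemma}

\begin{proof}
(i) The case $\nu=0$ is trivial, so let $\nu>0$. For $x>0$ put
$$l:=\ell(x),\qquad\theta:=\frac\nu{l+\nu},\qquad\delta:=e^{-(l+\nu+1)^2/2},\qquad
p:=\PP(\zeta>x|\F_t).$$
Since $\E[(D^q_T/D^q_t)^r|\F_t]\le e^{r(r-1)\nu^2/2}$ for $r\ge1$, H\"older's
inequality with $r=1/\theta$ gives
$$\PP_q(\zeta>x|\F_t)\le e^{\nu l/2}p^{1-\theta}\le e^{\nu l/2}\delta^{-\theta}(p+\delta).$$
Moreover,
$$\log\delta^{-\theta}=\frac\nu2\Big(l+\nu+2+\frac1{l+\nu}\Big)\le\frac{\nu l}2+\frac{(1+\nu)^2}2 .$$
Therefore
$$\PP_q(\zeta>x|\F_t)\le e^{(1+\nu)^2/2}e^{\nu\ell(x)}\,\PP(\zeta>x|\F_t)+\frac{e^{-\ell(x)}}{1+x}.$$
Integrate over $x>0$. The last term contributes $\int_0^\infty le^{-l}dl=1$, and
$\int_0^\zeta e^{\nu\ell(x)}dx\le\psi(\zeta,\nu)$.

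(ii) Let $a:=\sqrt{\mu^2-\nu^2}$ and $m:=\E_q[\zeta|\F_t]$. By (i),
$1\le m<\infty$. The variable $\chi:=4(\zeta/m)\one_{\{\zeta\ge m/2\}}$ satisfies
$\E_q[\chi|\F_t]\ge2$, so (i) gives
\begin{equation}\label{one}
1\le e^{(1+\mu)^2/2}\,\E[\psi(\chi,\nu)|\F_t].
\end{equation}
On $\{\chi>0\}$ we have $\chi\ge2$, hence $(1+m)(1+\chi)\le4m\chi=16\zeta$. On this
event the Cauchy--Schwarz inequality gives
$$a\ell(m)+\nu\ell(\chi)\le\mu\sqrt{2\log\big((1+m)(1+\chi)\big)}\le\mu\,\ell(16\zeta).$$
Thus $\psi(m,a)\psi(\chi,\nu)\le\psi(16\zeta,\mu)$ everywhere. Multiply
\eqref{one} by $\psi(m,a)$.
\end{proof}

The last theorem contains the existence and uniqueness theorems of
\cite{BHT18,FH19} for Lipschitz generators. Its second part shows that no weaker
condition on the law of the data is possible.

\begin{theorem}\label{orlicz}
(i) Assume (H1)--(H3), and let $\E\psi(\eta,\mu)<\infty$ for some $\mu>0$ with
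$\mu\ge\gamma\sqrt T$. Then BSDE $(\xi,f)$ has exactly one solution such that $Y$
has thin tails. For this solution, the process
$$\psi\Big(|Y_t|,\sqrt{\mu^2-\gamma^2(T-t)}\Big),\qquad t\in[0,T],$$
is of class $(D)$.

(ii) Let $k=1$ and $\gamma>0$. Every law on $[0,\infty)$ under which
$\psi(\cdot,\gamma\sqrt T)$ is not integrable is the law of some $\xi$ for which
BSDE $(\xi,\gamma|z|)$ has no solution with $Y^-$ of class $(D)$.
\end{theorem}

\begin{proof}
(i) Lemma \ref{dual} (i) with $t=0$ shows that $\eta\in L^1_\gamma$. Let $(Y,Z)$
be the solution from Theorem \ref{exist}, and put
$a_t:=\sqrt{\mu^2-\gamma^2(T-t)}$ and $\zeta:=e^{\lambda T}(1+\eta)$. Since
$\ell(c(1+x))\le\ell(c)+\ell(x)$ for $c,x\ge0$, the variable $\psi(16\zeta,\mu)$
is integrable. By Proposition \ref{apriori} (i) and Lemma \ref{dual} (ii),
$$\psi(|Y_t|,a_t)\le e^{(1+\mu)^2/2}\,\E[\psi(16\zeta,\mu)|\F_t].$$
Both sides are continuous in $t$, so this holds for all $t$ simultaneously. Hence
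the left side is of class $(D)$.

For $s\in(0,T)$ we have $a_t\ge a_s>0$ on $[s,T]$. By the maximal inequality,
$\PP(\sup_{[s,T]}|Y|\ge x)\le C/\psi(x,a_s)$ for some $C\ge1$. So
$h_{Y,s}\ge a_s\ell-\log C$. As $I(\ell)=\infty$, $Y$ has thin tails. Uniqueness
is part of Theorem \ref{exist}.

(ii) Let $\mu:=\gamma\sqrt T$ and $N:=W^1_T/\sqrt T$. Choose a nondecreasing
$G:\R\to[0,\infty)$ such that $\xi:=G(N)$ has the given law. Suppose that there
is a solution with $Y^-$ of class $(D)$. Theorem \ref{exist} (ii), with $q=0$ and
$q=(\gamma,0,\dots,0)^\top$, gives $\E[\xi(1+e^{\mu N})]<\infty$. For $x\ge0$,
$$1+G(x)\le\frac{1+\E\xi}{\PP(N\ge x)}\le\sqrt{2\pi}\,(1+\E\xi)\,e^{(x+1)^2/2}.$$
Hence $\ell(G(x))\le x^++C$ for all $x\in\R$ and some constant $C$. It follows
that $\E\psi(\xi,\mu)\le e^{\mu C}\E[\xi(1+e^{\mu N})]<\infty$, a contradiction.
\end{proof}

\begin{example}\rm
Let $k=2$, $d=1$, $K>0$ and $f(z)=-KJz$, where $J$ is the rotation by $\pi/2$. Then
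\eqref{radial} holds with $\gamma=0$. By Theorem \ref{exist}, every integrable
$\xi$ gives a unique solution of class $(D)$, although $f$ grows linearly in $z$.
One solution is
$$Y_t=e^{K^2(T-t)/2}(\cos KW_t,\sin KW_t)^\top,\qquad Z_t=KJY_t .$$
Here $|\xi|=1$ and $|Y_0|=e^{K^2T/2}$. So the coefficient $K^2/2$ in Lemma
\ref{norm} cannot be lowered. Also, the scalar bound
$|Y_0|\le\mathcal E_K[\eta]$ of \cite{RTY}, valid for generators nonincreasing in
$y$, fails for systems.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDHPS03} P. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, $L^p$
solutions of backward stochastic differential equations. {\it Stochastic Process.
Appl.} {\bf 108} (2003), 109--129.

\bibitem{BHT18} R. Buckdahn, Y. Hu and S. Tang, Uniqueness of solution to scalar
BSDEs with $L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal values.
{\it Electron. Commun. Probab.} {\bf 23} (2018), Paper No. 59.

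\bibitem{Fan15} S. Fan, $L^p$ solutions of multidimensional BSDEs with weak
monotonicity and general growth generators. {\it J. Math. Anal. Appl.} {\bf 432}
(2015), 156--178. Numbering as in arXiv:1403.5005.

\bibitem{FH19} S. Fan and Y. Hu, Existence and uniqueness of solution to scalar
BSDEs with $L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal values: the critical
case. {\it Electron. Commun. Probab.} {\bf 24} (2019). arXiv:1904.02761.

\bibitem{FHT23} S. Fan, Y. Hu and S. Tang, Existence, uniqueness and comparison
theorem on unbounded solutions of scalar super-linear BSDEs. {\it Stochastic
Process. Appl.} {\bf 157} (2023), 335--375.

\bibitem{FHTsurvey} S. Fan, Y. Hu and S. Tang, 1D nonlinear backward stochastic
differential equations: a unified theory and applications. arXiv:2309.06233.

\bibitem{Fol72} H. F\"ollmer, The exit measure of a supermartingale.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 21} (1972), 154--166.

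\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities},
2nd ed. Cambridge University Press, 1952.

\bibitem{HT18} Y. Hu and S. Tang, Existence of solution to scalar BSDEs with
$L\exp\big(\sqrt{\frac2\lambda\log(1+L)}\,\big)$-integrable terminal values.
{\it Electron. Commun. Probab.} {\bf 23} (2018), Paper No. 27.

\bibitem{LT79} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II:
Function Spaces}. Springer, 1979.

\bibitem{OKP} H. O, M.-C. Kim and C.-K. Pak, Uniqueness, comparisons and
stability for scalar BSDEs with $L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal
values and monotonic generators. arXiv:1903.09901.

\bibitem{PP90} E. Pardoux and S. Peng, Adapted solution of a backward stochastic
differential equation. {\it Systems Control Lett.} {\bf 14} (1990), 55--61.

\bibitem{RTY} Z. Ren, N. Touzi and J. Yang, Nonlinear predictable representation
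and $\mathbb L^1$-solutions of backward SDEs and second-order backward SDEs.
arXiv:1808.05816.

\bibitem{Tac36} S. T\"acklind, Sur les classes quasianalytiques des solutions des
\'equations aux d\'eriv\'ees partielles du type parabolique. {\it Nova Acta Soc.
Sci. Upsal.} (4) {\bf 10} (1936), 1--57.

\bibitem{Xing12} H. Xing, On backward stochastic differential equations and strict
local martingales. {\it Stochastic Process. Appl.} {\bf 122} (2012), 2265--2291.

\end{thebibliography}
\end{document}
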